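\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbD{\mathbb D}
\newcommand\bE{\boldsymbol E}
\newcommand\bH{\boldsymbol H}
\newcommand\bJ{\boldsymbol J}
\newcommand\bF{\boldsymbol F}
\newcommand\bff{\boldsymbol f}
\newcommand\bn{\boldsymbol n}
\newcommand\be{\boldsymbol e}
\newcommand\bx{\boldsymbol x}
\newcommand\bp{\boldsymbol p}
\newcommand\bw{\boldsymbol w}
\newcommand\bPhi{\boldsymbol\Phi}
\newcommand\bphi{\boldsymbol\phi}
\newcommand\cA{\mathcal A}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\tO{\widetilde O}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
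\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Waveguide Networks and the Complexity\\
of the Time Harmonic Maxwell Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a fast solver for the time harmonic Maxwell equations outside a
perfect conductor of general shape would be a fast solver for general linear
systems. Suppose that the field can be found, to a fixed accuracy, in
$N^{\alpha}$ operations whenever the conductor fits in a box of $N$ cubic
wavelengths. Then every polynomially conditioned linear system with $n$ nonzero
entries can be solved in $n^{3\alpha/2}$ operations, and every such dense system
of order $m$ in $m^{2\alpha}$ operations, up to logarithmic factors. Computing
the impedance matrix of a thin conducting plate with internal passages is at
least as hard as matrix multiplication. The conductors used are polyhedra with
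no feature smaller than a fixed fraction of a wavelength, the wave number is
real, and the scattering problems are polynomially conditioned. The proof
constructs, for a given matrix, a network of waveguides whose response contains
the inverse of that matrix.
\end{abstract}

\section*{Introduction}

A time harmonic current $\bJ$, flowing in the region $\Omega$ outside a perfect
conductor $K\subset\bbR^3,$ produces fields that satisfy
\[
\nabla\times\bE=ik\bH,\qquad \nabla\times\bH=-ik\bE+\bJ ,
\]
together with the Silver--M\"uller radiation condition. If we write
$\lambda=k^2$ and $\bff=ik\bJ,$ then $\bE$ is the outgoing solution of
\begin{equation}\label{max}
\nabla\times\nabla\times\bE-\lambda\bE=\bff\ \text{ in }\Omega,\qquad
\bn\times\bE=0\ \text{ on }\partial K .
\end{equation}
This is the usual scattering problem, with the free space field of $\bJ$ as the
incident field.

A central aim of computational electromagnetics is to solve~\eqref{max}, for any
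shape and any frequency, at a cost nearly proportional to the number of
unknowns. Fast multipole methods~\cite{Cheng} apply the relevant integral
operators at that cost. Much effort has therefore gone into finding integral
equations that can be solved in few iterations. The generalized Debye sources of
Epstein and Greengard~\cite{EG,EGO} give an equation of the second kind with
neither spurious resonances nor low frequency breakdown. Other formulations with
these properties are given in~\cite{Vico,PT}, and~\cite{CS} gives coercive
equations for the Laplace problem on Lipschitz boundaries. Such results control
the iteration as the mesh is refined on a given body, in a bounded range of
frequencies.

Bodies that are many wavelengths across have proved more difficult. Iteration
counts grow when waves are trapped~\cite{MGSS}. Direct solvers are insensitive
to this, and at low frequency they can have linear cost~\cite{MR}. The low rank
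structure that they use is lost at high frequency~\cite{EZ}, although butterfly
factorizations have been found to work well in experiments~\cite{GLHM}. Each of
the known obstacles is particular to one method. They leave open the possibility
that a better representation, preconditioner or factorization would give a
nearly linear solver for all conductors.

We show here that there is an obstacle common to all methods. Measure a
conductor by the volume $N,$ in cubic wavelengths, of a box containing it. For
the conductors we consider, the surface area is $O(N).$ A solver with nearly
linear cost would solve arbitrary sparse linear systems in about $n^{3/2}$
operations, and arbitrary dense systems in about $m^2.$ In both cases the
condition number may be any fixed power of the size. The best bounds known to us
are $O(n^{2.28})$~\cite{PV,Nie} and $O(m^{2.372})$~\cite{ADW}. It is enough that
the solver deliver the field to a fixed relative accuracy, and only for problems
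whose own condition number is polynomial in $N.$

The construction starts from a cross-shaped junction of rectangular waveguides,
which traps one mode below their cutoff frequency. Junctions joined by guides of
length $O(\log N)$ interact through the tails of these modes. Near the frequency
of the mode, the response of the network is a multiple of the inverse of the
adjacency matrix of its graph. We tilt two arms of each cross slightly upward and
two slightly downward. The junctions then fit together on the three dimensional
diamond lattice, while the vector problem stays close to a scalar problem in the
plane. All of the couplings are equal by symmetry, so nothing has to be tuned
except the frequency. The given matrix is encoded by choosing which sites to
occupy.

Kyng and Zhang~\cite{KZ} introduced the idea of proving that a structured class
of linear systems is as hard as the general one. It was applied to Laplacians of
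simplicial complexes in~\cite{DKPZ}. These are the closest earlier results that
we know. They concern discrete operators, and we know of no counterpart for a
wave equation with constant coefficients in $\bbR^3.$ That light can be made to
do linear algebra is familiar in optics~\cite{Reck,Est}, and the complexity of
ray tracing was studied in~\cite{RTY}. We also borrow the bound state of a
cross~\cite{SRW}, the interaction matrix of coupled wells and
resonators~\cite{HS,Yariv}, the layout of graphs in space~\cite{KB}, and the
principle that trapping is weak at most frequencies~\cite{LSW}.

Our main theorem is a reduction. Like the results of~\cite{KZ}, it gives a lower
bound on running time only under a hypothesis about linear algebra. The hard
conductors have large genus and are strongly resonant, and their shape changes
with $N.$

\section{Geometric Preliminaries}\label{sec:geom}

We fix a large integer $q,$ to be chosen in Section~\ref{sec:mode}, and set
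$\eta=1/q.$ The planes
\[
x_1,\,x_2,\,x_3\in\tfrac12\bbZ,\qquad
x_3\pm\eta x_1\in\tfrac{\eta}{2}\bbZ,\qquad
x_3\pm\eta x_2\in\tfrac{\eta}{2}\bbZ
\]
cut $\bbR^3$ into convex pieces, in a $\bbZ^3$-periodic pattern. Our wave
numbers lie in a fixed compact subinterval of $(0,\pi),$ so the pieces are
comparable in size to a wavelength.

\begin{definition}
A \emph{conductor of size $N$} is a finite union $K$ of closed pieces, with
Lipschitz boundary and connected complement $\Omega.$ It is given together with
a box $\Pi$ of volume $N,$ with integer vertices, that contains $K$ in its
interior. It is a \emph{slab} if the height of $\Pi$ is at most $\log^3N.$
\end{definition}

A conductor of size $N$ is described by $O(N)$ bits and has area $O(N).$ For
$\lambda>0$ and compactly supported $\bff\in L^2(\Omega),$ the
problem~\eqref{max} has a unique outgoing solution that is locally in
$H_0(\curl).$ It is the local $L^2$ limit of the solutions for
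$\lambda+i\epsilon$ as $\epsilon\downarrow0$~\cite{PWW}. We let
$\kappa(\lambda)$ denote the norm of $\bff\mapsto\bE$ as an operator on
$L^2(\Pi\cap\Omega).$ It measures the conditioning of the physical problem.

Fix a smooth radial function $\varphi\ge0,$ supported in $|\bx|<1/8,$ with
$\|\varphi\|_{L^2}=1.$ A \emph{port} is a source
$\bff_j=\varphi(\bx-\bp_j)\be_3,$ where $\bp_j\in\Pi\cap\frac14\bbZ^3$ is at
distance at least $1/4$ from $K.$ Distinct ports have disjoint supports, so
$Fg=\sum_jg_j\bff_j$ defines an isometry into $L^2.$ If $\bE$ is the solution
with $\bff=Fg,$ we set
\[
Z(\lambda)g=F^*\bE .
\]
Apart from a constant factor, $Z$ is the mutual impedance matrix of the ports.

\begin{definition}
The \emph{diamond lattice} $\bbD$ consists of the sites $(x,y,z)\in\bbZ^3$ for
which
\[
(x,y)\equiv(0,0),\ (1,0),\ (1,1),\ (0,1)\pmod 2
\quad\text{as}\quad z\equiv0,\ 1,\ 2,\ 3\pmod 4 .
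\]
A site at level $z$ is bonded to two sites at level $z+1.$ The displacements are
$(\pm1,0,1)$ if $z$ is even and $(0,\pm1,1)$ if $z$ is odd. We call a site even
or odd according to its level.
\end{definition}

Every site has four bonds, and every bond joins an even site to an odd one. Let
$\ell$ be a large multiple of $q.$ To the site $(x,y,z)$ we associate the
\emph{cell}
\[
|x_1-(\ell+1)x|<\tfrac12,\qquad |x_2-(\ell+1)y|<\tfrac12,\qquad
0<x_3-\eta\ell z<\tfrac12 .
\]
To a bond we associate a \emph{tunnel}, the convex hull of the two facing sides
of the cells at its ends. This is a straight rectangular waveguide of width $1$
and slope $\eta.$ Its height is $\frac12(1+\eta^2)^{-1/2}$ and its length is
$\ell'=\ell(1+\eta^2)^{1/2}.$ Cells or tunnels with the same horizontal
projection are vertical translates of one another by multiples of $4\eta\ell,$
so none of them overlap.

\begin{definition}\label{def:net}
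Let $G$ be a finite, connected, induced subgraph of $\bbD.$ The \emph{network}
$\Omega_G$ is the domain made up of
\begin{enumerate}
\item the cells of the sites of $G$ and the tunnels of the bonds of $G$;
\item for each bond with exactly one end in $G,$ the part of its tunnel within
horizontal distance $\ell-1$ of that end.
\end{enumerate}
One of the dead ends in the second item is continued to infinity. We take it to
leave a site with the least value of $x,$ in the direction of decreasing $x_1,$
and call it the \emph{outlet}. The conductor $K(G,\ell)$ is obtained by removing
$\Omega_G$ from a solid box with integer vertices, which surrounds the cells
with a margin between $10\ell$ and $10\ell+1.$ We put a port at the center of
each cell.
\end{definition}

The outlet leaves through a side of the box, so the complement of $K(G,\ell)$ is
connected. Near each of its points the boundary is a small piecewise linear
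shear of a boundary with $\eta=0,$ and so it is Lipschitz for small $\eta.$ If
$G$ lies in a lattice box with sides $L_1,L_2,L_3\geq 1,$ then we can take $\Pi$
to have sides $O(\ell L_1),O(\ell L_2),O(\ell L_3).$ Nothing below changes if
the solid box is enlarged in the direction of increasing $x_1.$

\section{The Cost of the Perfect Conductor Problem}\label{sec:main}

We count bit operations, and $\tO$ hides powers of the logarithm of the size of
the input. Algorithms for~\eqref{max} may be randomized, with failure
probability at most $1/N.$ They are given as many digits of $\lambda$ as they
ask for.

\begin{definition}
Fix an interval $I_0$ and an accuracy $\epsilon_0>0.$ An \emph{instance}
consists of a conductor of size $N,$ a number $\lambda\in I_0,$ a set of ports,
and a vector $g$ with entries of $O(\log N)$ bits. To \emph{solve} it is to
find a vector $V$ with
\begin{equation}\label{acc}
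|V-Z(\lambda)g|\le\epsilon_0\|\bE\|_{L^2(\Pi\cap\Omega)} .
\end{equation}
We say that a task \emph{has cost $N^\alpha$} if, for each fixed $C,$ some
algorithm performs it in time $\tO(N^\alpha)$ whenever $\kappa(\lambda)\le N^C.$
\end{definition}

Any approximation to $\bE$ with relative error $\epsilon_0$ in
$L^2(\Pi\cap\Omega)$ gives~\eqref{acc}.

\begin{definition}
A linear system $Au=b$ of size $n$ is \emph{polynomially conditioned} if its
entries are integers, $A$ is invertible, and the entries and $\|A^{-1}\|$ are
bounded by a fixed power of $n.$ To solve it is to find $u$ with
$|Au-b|\le n^{-c}|b|,$ for any $c$ fixed in advance.
\end{definition}

We can now state the principal result.

\begin{theorem}\label{thm:main}
There are an integer $q,$ a compact interval $I_0\subset(0,\pi^2)$ and a number
$\epsilon_0>0$ such that the following hold for every $\alpha\ge1.$
\begin{enumerate}
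\item[(a)] If solving an instance has cost $N^\alpha,$ then polynomially
conditioned systems with $n$ nonzero entries can be solved in expected time
$\tO(n^{3\alpha/2}).$
\item[(b)] If solving an instance on a slab has cost $N^\alpha,$ then
polynomially conditioned $m\times m$ systems can be solved in expected time
$\tO(m^{2\alpha}).$
\item[(c)] Suppose that, on a slab with at most $\sqrt N$ ports, computing all
entries of $Z(\lambda)$ with absolute error at most $1$ has cost $N^\alpha.$
Then two $m\times m$ integer matrices with entries of $O(\log m)$ bits can be
multiplied in time $\tO(m^{2\alpha}),$ with probability tending to one.
\end{enumerate}
\end{theorem}

\noindent
This is proved in Section~\ref{sec:proof}. An immediate consequence is a limit
on what can be gained by reformulating the problem.

\begin{corollary}
Assume that there is no $\delta>0$ for which polynomially conditioned sparse
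systems can be solved in expected time $O(n^{2-\delta}).$ Then solving an
instance does not have cost $N^\alpha$ for any $\alpha<4/3.$ In particular,
consider any integral equation and preconditioner that can be set up, applied
and evaluated at the ports in time $\tO(N).$ There is no $\delta>0$ for which it
attains~\eqref{acc} in $O(N^{1/3-\delta})$ iterations on all polynomially
conditioned instances.
\end{corollary}

\begin{remark}
Already $\alpha=3/2$ in (a) would improve on the bound of~\cite{Nie}. For
comparison, nested dissection~\cite{LRT} factors a local discretization with
$\tO(N)$ unknowns in $\tO(N^2)$ arithmetic operations for a cube, and in
$\tO(N^{3/2})$ for a slab. With fast matrix multiplication of exponent $\omega,$
the exponents become $2\omega/3$ and $\omega/2.$ Part (c) says that an exponent
below $\omega/2$ for slabs would itself give a faster way to multiply integer
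matrices. We do not analyze any discretization here, so these upper bounds are
only a guide.
\end{remark}

The analytic content of Theorem~\ref{thm:main} is the next statement, which is
unconditional. Constants denoted by $C,$ or implied by $O(\cdot),$ are
independent of $G$ and $\ell.$

\begin{theorem}\label{thm:real}
For large $q$ there are positive constants $\lambda_*<\pi^2,$ $\beta,$ $\tau$
and $C_0$ with the following property. Let $G$ be as in
Definition~\ref{def:net}, with invertible adjacency matrix $\cA,$ and let
$K(G,\ell)$ have size $N.$ Set
\[
M=\|\cA^{-1}\|,\qquad a=\sqrt{\pi^2-\lambda_*},\qquad \theta=e^{-a\ell'},
\]
and suppose that $\ell\ge C_0,$ $\theta\le N^{-2}$ and $C_0\theta M^2\le1.$
Then, for all $\lambda$ with $|\lambda-\lambda_*|\le2\theta^2$ outside a set of
measure $C_0\theta^2/N,$ we have $\kappa(\lambda)\le N^2\theta^{-2}$ and
\begin{equation}\label{real}
\Big\|Z(\lambda)+\frac{\beta^2}{\tau\theta}\cA^{-1}\Big\|\le C_0M^2,\qquad
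\|\bE\|_{L^2(\Pi\cap\Omega)}\le\frac{2\beta}{\tau\theta}\,|\cA^{-1}g| .
\end{equation}
Here $\bE$ is the solution with source $Fg,$ and $g$ is arbitrary.
\end{theorem}

\noindent
The proof occupies Sections~\ref{sec:mode} to~\ref{sec:ext}.

\section{The Trapped Mode of a Junction}\label{sec:mode}

Let $\Sigma_0=\{|x_1|<\frac12\}\cup\{|x_2|<\frac12\}$ be the infinite cross in
the plane, and set
\[
h(x_1,x_2)=(|x_1|-\tfrac12)_+-(|x_2|-\tfrac12)_+ .
\]
The \emph{junction} is
\[
X=\{\bx:\ (x_1,x_2)\in\Sigma_0,\ \ 0<x_3-\eta h(x_1,x_2)<\tfrac12\}.
\]
It consists of one cell and four semi-infinite arms. Near an even site a network
looks like $X.$ Near an odd site it looks like the image of $X$ under
$x_1\leftrightarrow x_2.$

For a domain $D$ we let $\cL_D$ be the self adjoint operator on $L^2(D;\bbC^3)$
defined by the form $\|\nabla\times\bE\|^2$ on $H_0(\curl,D).$ Let $\cK$ be its
nullspace. The min-max values of $\cL_D$ on $\cK^\perp$ are denoted
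$\mu_1(D)\le\mu_2(D)\le\cdots.$ They are the min-max values of the quotient
\begin{equation}\label{ray}
\|\nabla\times\bE\|^2/\dist_{L^2}(\bE,\cK)^2
\end{equation}
on $H_0(\curl,D)/\cK.$

\begin{lemma}\label{lem:count}
If $D$ is $X$ or a network, and $D$ has $\nu$ cells, then
$\mu_{\nu+1}(D)\ge(1-C\eta)\pi^2,$ with an absolute constant $C.$
\end{lemma}

\begin{proof}
Let $\Sigma$ be the flat surface obtained by gluing together the horizontal
projections of the cells and tunnels. It consists of $\nu$ unit squares and some
strips of width one. The domain $D$ is the image of $\Sigma\times(0,\frac12)$
under a vertical shear whose differential is $I+O(\eta).$ Pulling back fields as
1-forms preserves $H_0(\curl)$ and $\cK,$ and it changes~\eqref{ray} by a factor
$1+O(\eta).$ It therefore suffices to prove that $\mu_{\nu+1}\ge\pi^2$ for
$\Sigma\times(0,\frac12).$

Let $\bE$ be smooth and compactly supported there. Let $\psi$ be the vertical
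average of $E_3,$ and set
\[
\chi=\int_0^{x_3}(E_3-\psi)\,dx_3,\qquad \bF=\bE-\nabla\chi-\psi\be_3 .
\]
Then $\chi$ vanishes on the boundary, so $\nabla\chi\in\cK.$ The field $\bF$ is
horizontal, and it vanishes at $x_3=0$ and $x_3=\frac12.$ The horizontal part of
$\nabla\times\bE$ is a rotation of $\partial_3\bF-\nabla\psi,$ and these two
terms are orthogonal in $L^2.$ Hence
\[
\|\nabla\times\bE\|^2\ge4\pi^2\|\bF\|^2+\|\nabla\psi\|^2 .
\]
On a strip, $\psi$ vanishes on the long sides, so
$\|\nabla\psi\|^2\ge\pi^2\|\psi\|^2.$ On a unit square the same inequality holds
after subtracting the mean $\bar\psi_v$ of $\psi.$ Since
$\dist(\bE,\cK)^2\le\|\bF\|^2+\|\psi\|^2,$ we obtain
\[
\pi^2\dist(\bE,\cK)^2\le\|\nabla\times\bE\|^2+\tfrac12\pi^2\sum_v|\bar\psi_v|^2 .
\]
By density this holds on $H_0(\curl).$ The $\nu$ functionals $\bar\psi_v$ vanish
on $\cK,$ because there $\nabla\psi=0$ and $\psi\in H^1_0(\Sigma).$ The
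conclusion follows from the min-max principle.
\end{proof}

In an arm or tunnel, let $s$ be arclength along the axis, measured from the
center of the mouth. Let $t\in(-\frac12,\frac12)$ be the horizontal transverse
coordinate. We write $\bw$ for the field that is a positive multiple of
$\cos\pi t$ times the upward unit normal to the floor, normalized in $L^2$ of a
cross section.

We recall the classical mode expansion in a rectangular guide. For
$0<\lambda<\pi^2,$ an $L^2$ solution of $\nabla\times\nabla\times\bE=\lambda\bE$
in a semi-infinite arm is a sum of TE and TM modes, with factors
$\exp(-s\sqrt{\lambda_c-\lambda}).$ The transverse parts of distinct modes are
orthogonal on a cross section. The lowest cutoff is $\lambda_c=\pi^2,$ and it
belongs to $\bw$ alone. Since the height is at most $\frac12,$ all other cutoffs
are at least $4\pi^2.$ The walls are flat and meet at right angles, so by
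reflection local $L^2$ bounds imply bounds on all derivatives, away from the
mouth.

\begin{lemma}\label{lem:mode}
If $q$ is large, then there are numbers $0<\lambda_*<\Lambda<\pi^2$ with the
following properties.
\begin{enumerate}
\item $\mu_{\nu+1}(D)\ge\Lambda$ for every $D$ as in Lemma~\ref{lem:count}.
\item $\lambda_*$ is a simple eigenvalue of $\cL_X.$ It has a real normalized
eigenfield $\bPhi$ whose inner product $\beta$ with the port at the center of
the cell is positive.
\item In each arm, for $s\ge2,$
\begin{equation}\label{tail}
\bPhi=c\,e^{-as}\bw+\bPhi',\qquad a=\sqrt{\pi^2-\lambda_*}.
\end{equation}
The field $\bPhi'$ is a sum of higher modes, and it is $O(e^{-2as})$ along with
its first two derivatives. The constant $c>0$ is the same in all four arms.
\end{enumerate}
\end{lemma}

\begin{proof}
First take $\eta=0.$ The cross $\Sigma_0$ contains the square $|x_1|+|x_2|<1,$
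whose lowest Dirichlet eigenvalue is $\pi^2.$ The corresponding eigenfunction,
extended by zero, is not an eigenfunction on $\Sigma_0.$ So the Dirichlet
spectrum of $\Sigma_0$ begins at some $\lambda_0<\pi^2.$ The inequalities on
strips and squares used above show that $\lambda_0$ is an isolated eigenvalue.
Let $\psi_0>0$ be its eigenfunction. A positive multiple $\bPhi_0$ of
$\psi_0\be_3$ is a normalized eigenfield of $\cL_X.$ Lemma~\ref{lem:count} then
shows that $\mu_1=\lambda_0$ and $\mu_2\ge\pi^2.$

Now let $\eta>0$ be small. As in Lemma~\ref{lem:count}, we have
$\mu_1(X)=\lambda_0+O(\eta).$ We take $\Lambda=(\lambda_0+\pi^2)/2.$ Then
$\lambda_*=\mu_1(X)<\Lambda\le\mu_2(X),$ so $\lambda_*$ is a simple eigenvalue.
Pull its real normalized eigenfield back to the flat junction. The result is
orthogonal to $\cK$ for an inner product within $O(\eta)$ of the flat one, so
its component in $\cK$ is $O(\eta).$ Its quotient~\eqref{ray} is
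$\lambda_0+O(\eta),$ so its component orthogonal to $\cK$ and to $\bPhi_0$ is
$O(\sqrt\eta).$ With the right choice of sign it therefore converges to
$\bPhi_0$ in $L^2$ as $\eta\to0.$

The mode expansion gives~\eqref{tail}, because $\sqrt{4\pi^2-\lambda_*}\ge2a.$
The number $\beta$ is an integral of $\bPhi$ over a bounded set. So is $c,$ as we
see by integrating against $\bw$ over a segment of an arm. Both are positive for
$\bPhi_0,$ since $\psi_0>0,$ and so both are positive for small $\eta.$

Finally, $X$ is invariant under $x_1\mapsto-x_1,$ under $x_2\mapsto-x_2,$ and
under $\bx\mapsto(x_2,x_1,\frac12-x_3).$ These maps permute the arms
transitively, and each sends $\bPhi$ to $\pm\bPhi.$ Thus $|c|$ is the same in
all arms.
\end{proof}

From now on $q$ is fixed, and we set
\[
\tau=2ac^2,\qquad \gamma=\tfrac12\min(\lambda_*,\Lambda-\lambda_*).
\]

\section{Networks of Junctions}\label{sec:net}

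In this section $\cL=\cL_{\Omega_G},$ and the adjacency matrix $\cA$ need not be
invertible. Fix a smooth function $\chi(s)$ that equals $1$ for $s\le\ell'-4$
and $0$ for $s\ge\ell'-3.$ We take it to be a translate of one fixed function.
For a site $v$ of $G,$ let $\bPhi_v$ be the copy of $\bPhi$ centered at $v,$
reflected if $v$ is odd. Let $\bphi_v$ be $\bPhi_v$ multiplied by $\chi(s)$ in
each arm. This field is supported in the cell of $v$ and its four tunnels, and
it belongs to the domain of $\cL.$ Set
\[
Uw=\sum_vw_v\bphi_v .
\]

\begin{lemma}\label{lem:int}
For large $\ell$ we have, in operator norm,
\begin{gather*}
U^*U=I+O(\ell\theta),\qquad U^*F=\beta I,\qquad
\|(\cL-\lambda_*)U\|=O(\theta),\\
U^*(\cL-\lambda_*)U=-\tau\theta\cA+O(\theta^2).
\end{gather*}
\end{lemma}

\begin{proof}
The supports of $\bphi_v$ and $\bphi_{v'}$ meet only if $v=v'$ or if $v$ and
$v'$ are bonded. As a site has at most four neighbors, it is enough to estimate
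matrix entries. By~\eqref{tail}, $\|\bphi_v\|^2=1+O(\theta^2).$ For neighbors
the overlap is at most $C\int_0^{\ell'}e^{-as}e^{-a(\ell'-s)}ds=O(\ell\theta).$
The field $\bphi_v$ vanishes in all cells but its own, which gives the second
identity.

The residual $(\cL-\lambda_*)\bphi_v$ is supported where
$\ell'-4\le s\le\ell'-3.$ A field $f(s)\bw$ is divergence free, and
$\nabla\times\nabla\times$ sends it to $(-f''+\pi^2f)\bw.$ In each arm,
therefore,
\[
(\cL-\lambda_*)\bphi_v=c\,(-\chi''+2a\chi')\,e^{-as}\bw+O(\theta^2).
\]
This gives the third estimate. It also shows that the diagonal entries of
$U^*(\cL-\lambda_*)U$ are $O(\theta^2).$ If $v'$ is a neighbor, then on the
support of the residual $\bphi_{v'}$ equals $c\,e^{-a(\ell'-s)}\bw$ plus higher
modes. These are bounded, and are orthogonal to $\bw$ on each cross section. The
corresponding entry is
\[
c^2\theta\int(-\chi''+2a\chi')\,ds+O(\theta^2)=-\tau\theta+O(\theta^2).\qedhere
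\]
\end{proof}

\begin{proposition}\label{prop:net}
Let $\ell$ be large and $|\lambda-\lambda_*|\le\gamma.$ There is a matrix
\begin{equation}\label{T}
T=(\lambda_*-\lambda)\big(I+O(\ell\theta)\big)-\tau\theta\cA+O(\theta^2)
\end{equation}
with the following property. If $T$ is invertible, then so is $\cL-\lambda,$ and
$\bE_G=(\cL-\lambda)^{-1}Fg$ satisfies
\begin{equation}\label{EG}
\begin{split}
F^*\bE_G&=\beta^2T^{-1}g+O\big(1+\theta\|T^{-1}\|\big)|g|,\\
\|\bE_G\|&\le\big(1+O(\ell\theta)\big)\beta\,|T^{-1}g|
+O\big(1+\theta\|T^{-1}\|\big)|g| .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the spectral projection of $\cL$ for
$[\lambda_*-\gamma,\lambda_*+\gamma].$ By the spectral theorem and
Lemma~\ref{lem:int}, $\|(I-P)U\|=O(\theta).$ So $W=PU$ satisfies
\[
W^*W=I+O(\ell\theta),\qquad W^*F=\beta I+O(\theta).
\]
In particular the rank of $P$ is at least the number $\nu$ of sites. By
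Lemma~\ref{lem:mode}, the spectral subspace for $(0,\Lambda)$ has dimension at
most $\nu.$ Hence $W$ maps onto the range of $P,$ and the rest of the spectrum
lies in $\{0\}\cup[\Lambda,\infty).$

Let $T=W^*(\cL-\lambda)W.$ We have
\[
U^*(\cL-\lambda_*)U-W^*(\cL-\lambda_*)W
=\big((\cL-\lambda_*)U\big)^*(I-P)U=O(\theta^2),
\]
which gives~\eqref{T}. If $T$ is invertible, then
\[
(\cL-\lambda)^{-1}=WT^{-1}W^*+(\cL-\lambda)^{-1}(I-P),
\]
and the last term has norm at most $1/\gamma.$ This implies~\eqref{EG}.
\end{proof}

\section{The Exterior Problem}\label{sec:ext}

We now open the network to the exterior. The first step is to show that
$\kappa$ is polynomially bounded at most frequencies, for every conductor. We
use the following weak type estimate, which is a case
of~\cite[Lemma~3.1]{AENSS}. If $\cL$ is self adjoint and $S$ is
Hilbert--Schmidt, then $S(\cL-\lambda-i0)^{-1}S^*$ exists for almost every
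$\lambda,$ and
\begin{equation}\label{weak}
\big|\{\lambda\in\bbR:\ \|S(\cL-\lambda-i0)^{-1}S^*\|_{HS}>\sigma\}\big|
\le C\|S\|_{HS}^2/\sigma ,
\end{equation}
with an absolute constant $C.$

\begin{lemma}\label{lem:most}
For every conductor of size $N,$ and every $\sigma\ge C,$
\[
\big|\{\lambda:\ |\lambda-\lambda_*|\le\gamma,\ \kappa(\lambda)>\sigma\}\big|
\le CN/\sigma .
\]
\end{lemma}

\begin{proof}
Let $\cL=\cL_\Omega,$ and let $P$ be its spectral projection for
$[\lambda_*/4,2\lambda_*].$ Set $S=1_\Pi P.$ The part of the resolvent in the
range of $I-P$ is uniformly bounded for the values of $\lambda$ in question.
By~\eqref{weak}, it suffices to show that $\|S\|_{HS}^2\le CN.$

Fix a point of $\bbZ^3,$ and let $D_j$ be the intersection of $\Omega$ with the
ball of radius $j+1$ about it, for $0\le j\le4.$ Let $\bE$ be in the range of
$P.$ Then every power $\cL^i\bE$ is divergence free and belongs to $H_0(\curl).$
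Let $\zeta$ be a cutoff that equals one on the $j$th ball and is supported in
the next. Testing $\cL\bE$ against $\zeta^2\bE$ bounds
$\|\zeta\nabla\times\bE\|$ by the $L^2(D_{j+1})$ norms of $\bE$ and $\cL\bE.$ So
the same norms bound $\zeta\bE$ in $H_0(\curl)\cap H(\operatorname{div}).$ On a
bounded Lipschitz polyhedron this space embeds in
$H^{1/2}$~\cite[Proposition~3.7]{ABDG}. The embedding of $H^{1/2}$ in $L^2$ has
singular values $O(i^{-1/6}),$ so it lies in the Schatten class $\mathfrak S_7.$
All of these bounds are uniform, because only finitely many configurations of
pieces can occur in a ball of radius five.

Let $Y_j$ be the closure, in $L^2(D_j)^{j+1},$ of the tuples
$(\bE,\cL\bE,\dots,\cL^j\bE)$ with $\bE$ in the range of $P.$ Applying the last
paragraph to each entry, we see that the natural map $Y_{j+1}\to Y_j$ is
uniformly bounded in $\mathfrak S_7.$ The map from the range of $P$ to $Y_4$ is
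bounded. A product of four operators in $\mathfrak S_7$ is Hilbert--Schmidt, so
$\|1_{D_0}P\|_{HS}\le C.$ Since $O(N)$ of the sets $D_0$ cover $\Pi\cap\Omega,$
the lemma follows.
\end{proof}

\begin{lemma}\label{lem:out}
Let $\bE$ be the outgoing solution outside $K(G,\ell)$ with source $Fg,$ and let
$\bE_G$ be as in Proposition~\ref{prop:net}. Then
\[
|F^*\bE-F^*\bE_G|\le C\kappa\theta^4\|\bE_G\|,\qquad
\|\bE\|_{L^2(\Pi\cap\Omega)}\le(1+C\kappa\theta^4)\|\bE_G\| .
\]
\end{lemma}

\begin{proof}
In the outlet, $\bE_G$ is a sum of modes that decay at least at the rate
$\sqrt{\pi^2-\lambda}\ge a/2.$ Let $0\le\zeta\le1$ be a function on $\Omega_G$
that equals one except in the outlet, where it falls to zero between $s=8\ell'$
and $s=8\ell'+1.$ This segment lies inside the solid box. Extended by zero,
$\zeta\bE_G$ solves~\eqref{max} with source $Fg+\boldsymbol r.$ Here
$\boldsymbol r$ is supported in the segment, and
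$\|\boldsymbol r\|\le C\theta^4\|\bE_G\|.$ Having compact support, $\zeta\bE_G$
is outgoing. By uniqueness, $\zeta\bE_G-\bE$ is the outgoing solution with
source $\boldsymbol r.$ Its norm on $\Pi\cap\Omega$ is at most
$\kappa\|\boldsymbol r\|.$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Lemma~\ref{lem:most}, we have $\kappa\le N^2\theta^{-2}$ outside a set of
measure $C\theta^2/N.$ For such $\lambda,$ $\kappa\theta^4\le\theta.$ If
$|\lambda-\lambda_*|\le2\theta^2,$ then~\eqref{T} reads
$T=-\tau\theta(\cA+O(\theta)).$ Since $\|\cA\|\le4,$ we have $M\ge1/4,$ so
$\theta M$ is small when $C_0$ is large. Therefore
\[
T^{-1}=-\frac1{\tau\theta}\cA^{-1}+O(M^2),\qquad \theta\|T^{-1}\|=O(M).
\]
It follows from~\eqref{EG} that $\|\bE_G\|=O(M/\theta)|g|.$ Now~\eqref{EG} and
Lemma~\ref{lem:out} give the first estimate in~\eqref{real}. They also give
\[
\|\bE\|_{L^2(\Pi\cap\Omega)}\le
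\big(1+O(\ell\theta)\big)\frac{\beta}{\tau\theta}|\cA^{-1}g|+O(M^2)|g| .
\]
As $|g|\le4|\cA^{-1}g|,$ this implies the second estimate when $C_0$ is large.
\end{proof}

\section{Linear Systems on the Diamond Lattice}\label{sec:wire}

We turn to the discrete part of the argument, which is to find the inverse of a
given matrix inside $\cA^{-1}.$ The first step is a standard reduction to
coefficients $\pm1.$

\begin{definition}
An invertible matrix $B$ is \emph{of type $(L,d)$}, with $1\le d\le L,$ if the
following conditions hold.
\begin{enumerate}
\item $B$ is a sum of \emph{terms} $\pm e_ie_j^T,$ with at most six terms in
each row and each column. A term may be repeated.
\item The graph in which each term joins its row to its column is connected.
\item The rows are placed at distinct points of $\{1,\dots,L\}^2,$ and so are
the columns. The row and the column of each term differ by at most $d$ in each
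coordinate.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:unit}
Let $A$ be polynomially conditioned. In nearly linear time one can construct a
matrix $B$ of type $(L,d)$ such that $A^{-1}$ is a known submatrix of $B^{-1},$
and $\|B^{-1}\|$ is polynomially bounded. If $A$ has $n$ nonzero entries, we can
take $L=d=O(\sqrt{n\log n}).$ If $A$ is $m\times m,$ we can take $L=O(m\log m)$
and $d=O(\log m).$
\end{lemma}

\begin{proof}
List the nonzero entries of $A$ in the first case, and all entries in the
second. We adjoin new unknowns to $u,$ each defined by one new equation. For
each listed entry $(i,j),$ let $u_{ij,0}$ be a copy of the corresponding unknown
for the previous listed entry in column $j.$ For the first entry in the column,
it is a copy of $u_j.$ Set
\[
u_{ij,p+1}=u_{ij,p}+u_{ij,p},
\]
for as many values of $p$ as the largest entry has binary digits. Along row $i,$
form a running sum with one step for each pair $(j,p).$ At that step we add
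$\operatorname{sgn}(A_{ij})u_{ij,p}$ if the coefficient of $2^p$ in $|A_{ij}|$
is one, and otherwise we add nothing. A final equation sets the last running sum
equal to $b_i.$ To make the graph connected, we also form the running sums of
$u_1,u_2,\dots.$

The resulting system is square, with at most six terms in each row and column.
The defining equations are triangular in the new unknowns. Each chain of
doublings has logarithmic length, so this triangular block has a polynomially
bounded inverse. Eliminating the new unknowns leaves $Au=b.$ This proves the
statements about $B^{-1}.$

In the first case there are $O(n\log n)$ rows and columns, and we place them
arbitrarily. In the second, we divide the grid into $m\times m$ blocks of side
$O(\log m).$ The unknowns and equations belonging to the entry $(i,j)$ go in
block $(i,j).$ The unknown $u_j,$ and its running sum with its equation, go in
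block $(1,j).$ The final equation of row $i$ goes in block $(i,m).$ Every term
then joins points in equal or adjacent blocks.
\end{proof}

\begin{lemma}\label{lem:wire}
Let $B$ be of type $(L,d).$ In time $\tO(L^2d)$ one can construct a connected
induced subgraph $G$ of $\bbD,$ in a box with sides $O(L),O(L),O(d),$ with the
following properties. Its adjacency matrix $\cA$ is invertible, $B^{-1}$ is a
known submatrix of $\cA^{-1},$ and $\|\cA^{-1}\|\le CL^{C}(1+\|B^{-1}\|).$
\end{lemma}

\begin{proof}
We use three kinds of paths in $\bbD.$ Let $P$ and $Q$ be even, and let $z$ be a
multiple of four.
\begin{itemize}
\item The \emph{$x$-line} at $(Q,z)$ consists of the sites $(x,Q,z)$ with $x$
even and $(x,Q,z+1)$ with $x$ odd.
\item The \emph{$y$-line} at $(P,z)$ consists of the sites $(P,y,z)$ with $y$
even and $(P,y,z-1)$ with $y$ odd.
\item The \emph{spiral} over $(P,Q)$ has one site at each level. Its horizontal
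positions are $(P,Q),$ $(P+1,Q),$ $(P+1,Q+1),$ $(P,Q+1)$ at the levels congruent
to $0,1,2,3$ modulo four.
\end{itemize}

\emph{The layout.} Let $H=O(d)$ be a multiple of four, large enough to clear the
wires described below. A column of $B$ placed at $(\xi,\upsilon)$ is represented
by the spiral over $(P,Q)=(40\xi,40\upsilon),$ from level $0$ to level $H.$ A
row placed at $(\xi',\upsilon')$ is represented by the spiral over
\[
(P',Q')=\big(40(\xi'+d)+20,\ 40(\upsilon'-d)-20\big),
\]
from level $1$ to level $H+1.$ If a term joins this row and column, then
$P'\ge P+20$ and $Q'\le Q-20.$ We give the term a height $z,$ which is a
positive multiple of $16,$ and represent it by a \emph{wire}. The wire passes in
turn through
\begin{gather*}
(P,Q,z),\quad(P,Q-10,z),\quad(P'+10,Q-10,z),\\
(P'+10,Q-10,z+8),\quad(P'+10,Q',z+8),\quad(P'+1,Q',z+9).
\end{gather*}
Between these sites it follows a $y$-line, an $x$-line, a spiral, a $y$-line and
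an $x$-line. It starts at an even site of the column spiral and ends at an odd
site of the row spiral. It therefore has an odd number $2p+1$ of bonds. If
$(-1)^p$ is not the sign of the term, we replace the site $(P,Q-5,z-1)$ by the
three sites
\[
(P+1,Q-4,z+1),\quad(P+1,Q-5,z+2),\quad(P+1,Q-6,z+1).
\]
This increases $p$ by one.

Say that two terms \emph{conflict} if their columns have the same $\upsilon$ and
values of $\xi$ within $2d+1,$ or if their rows have the same $\xi'$ and values
of $\upsilon'$ within $2d+1.$ Each term conflicts with $O(d)$ others. A greedy
coloring assigns different heights to conflicting terms, using $O(d)$ heights in
all. Let $G$ be the union of the spirals and the wires.

\emph{The subgraph is induced.} Bonded sites differ by at most one in each
coordinate. A wire occupies the levels from $z-1$ to $z+9,$ so wires at
different heights are not bonded. The first three legs of a wire project into
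$[P,P'+11]\times[Q-10,Q],$ and the last three into
$[P'+1,P'+11]\times[Q',Q-9].$ For two terms that do not conflict, the first
rectangles are at distance at least two, and so are the second. The first two
legs of either wire lie at least five levels below the last two legs of the
other. So distinct wires are not bonded.

The row and column spirals stand over points of $(20\bbZ)^2,$ while the long
legs of a wire run along lines with a coordinate congruent to $10$ modulo $20.$
A wire thus comes near these spirals only at its two ends. There its first and
last interior sites are $(P,Q-1,z-1)$ and $(P'+2,Q',z+8),$ and each has just one
neighbor on the spiral. Within a wire, listing the four neighbors of the sites
at each corner and on the detour shows that only consecutive sites are bonded.

\emph{The inverse.} Let $\mathcal B$ be the block of $\cA$ whose rows are the
odd sites and whose columns are the even sites. A column spiral has one more
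even site than odd, and a row spiral has one more odd site than even. The
interior of a wire has equally many of each. So $\mathcal B$ is square, and
$\cA$ is invertible exactly when $\mathcal B$ is, with
$\|\cA^{-1}\|=\|\mathcal B^{-1}\|.$

Consider the equation $\mathcal Bw=g,$ and let $u_j$ be the value of $w$ at the
base of the $j$th column spiral. The odd sites of the column spirals, and those
interior to the wires, have degree two. At each of them the equation reads
\[
w(\text{next})=-w(\text{previous})+g .
\]
These equations determine $w$ on the column spirals and the wires from $u$ and
$g.$ Wires start at levels divisible by four. Hence the last even site of the
wire for a term $\pm e_ie_j^T$ carries the value $\pm u_j,$ with the same sign,
plus a signed sum of values of $g.$

Number the odd sites of the $i$th row spiral $0,1,2,\dots$ from its base, and
take the alternating sum of their equations. The unknowns on the spiral cancel.
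The wires arrive at sites with even numbers, so the result is
\[
(Bu)_i=g(\text{base of the $i$th row spiral})+\cdots ,
\]
where the dots stand for a combination, with bounded coefficients, of the values
of $g$ at sites that are not bases of row spirals. This determines $u.$ The
remaining equations then determine $w$ along the row spirals, one site at a
time. Thus $\mathcal B$ is invertible. All of these steps involve sums over at
most $|G|=O(L^3)$ sites, which gives the bound on its inverse. Taking $g$ to be
supported on the bases of the row spirals shows that $B^{-1}$ is a submatrix of
$\mathcal B^{-1}.$
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We let $\epsilon_0$ be a positive rational number at most $\beta/20.$ We let
$I_0\subset[\lambda_*-\gamma,\lambda_*+\gamma]$ be a short interval with
rational endpoints that contains $\lambda_*$ in its interior. The reduction has
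built into it $q,$ $I_0,$ and rational approximations to finitely many of the
constants above.

Let $A$ be given, and write $n$ for its size in either sense.
Lemmas~\ref{lem:unit} and~\ref{lem:wire} produce a graph $G$ with $M\le n^{C}.$
We take $\ell$ to be a multiple of $q$ that is comparable to $\log n.$ The ratio
$\ell/\log n$ is chosen so large that Theorem~\ref{thm:real} applies and that
$\theta M^2$ is smaller than any required fixed power of $1/n.$ The conductor
$K(G,\ell)$ has size
\[
N=\tO(n^{3/2})\ \text{ in the sparse case},\qquad
N=\tO(m^2)\ \text{ in the dense case}.
\]
In the dense case its height is $O(\log^2m),$ so it is a slab. In both cases
$N^2\theta^{-2}$ is bounded by a fixed power of $N.$ If a call to the solver
exceeds its time bound, we stop it.

\subsection{Finding the frequency}

We need $\lambda_*$ to within $\theta^2,$ and the solver can be used to find it.
Consider the conductor for a graph with a single site, with $2\ell$ in place of
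$\ell.$ Enlarge it in the direction of increasing $x_1$ until its size is
between $N$ and $2N.$ It is a slab. For this conductor $\cA=0,$ and $\theta$ is
replaced by $\theta^2.$

Let $\lambda\in I_0$ satisfy $|\lambda-\lambda_*|\ge\theta^3$ and
$\kappa\le N^2\theta^{-2}.$ Then~\eqref{T} gives
$T=(\lambda_*-\lambda)(1+O(\theta)).$ By~\eqref{EG} and Lemma~\ref{lem:out},
with $g=1,$
\[
Z(\lambda)=\frac{\beta^2(1+O(\theta))}{\lambda_*-\lambda}+O(1),\qquad
\|\bE\|_{L^2(\Pi\cap\Omega)}\le
\frac{\beta(1+O(\theta))}{|\lambda_*-\lambda|}+O(1).
\]
If $I_0$ is short enough, then the real part of any answer that
satisfies~\eqref{acc} has the sign of $\lambda_*-\lambda.$ The same is true of
an answer with absolute error at most one.

Starting from $I_0,$ we choose $\lambda$ uniformly at random in the middle third
of the current interval, call the solver, and keep the side that contains
$\lambda_*.$ The digits of $\lambda$ are drawn as they are needed. Once the
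interval is shorter than $\ell^{-2},$ it determines $\theta$ to within a factor
$1+o(1).$ After $O(\ell)$ steps we can therefore stop with an interval $I$ that
contains $\lambda_*$ and has length between $\theta^2/4$ and $2\theta^2.$ By
Lemma~\ref{lem:most}, each step fails with probability $O(1/N+\theta).$

We now choose $\lambda$ uniformly in $I.$ With probability $1-O(1/N),$ the
conclusions of Theorem~\ref{thm:real} hold for $K(G,\ell).$

\subsection{Solving the linear system}

Let $g$ be real, and set $w=\cA^{-1}g.$ Let $V$ be the answer returned by the
solver, and put
\[
\widetilde w=-\frac{\tau\theta}{\beta^2}\operatorname{Re}V .
\]
By~\eqref{acc},~\eqref{real} and the inequality $|g|\le4|w|,$
\[
|\widetilde w-w|\le
\Big(\frac{4C_0\tau\theta M^2}{\beta^2}+\frac{2\epsilon_0}{\beta}\Big)|w|
\le\tfrac15|w| .
\]
We know the factor $\tau\theta/\beta^2$ to within one percent. We may also
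rescale $g,$ and round $g$ and $\widetilde w$ to $O(\log n)$ bits, since $M$ is
polynomially bounded. After these changes the error is still at most $|w|/2.$

We now use iterative refinement. Given an approximation $w_i$ to $w,$ we apply
the step above to the residual $g-\cA w_i$ and add the result to $w_i.$ This
halves the error. After $O(\log n)$ steps the relative error is below any
prescribed power of $1/n.$ Since $A^{-1}$ is a known submatrix of $\cA^{-1},$ a
suitable choice of $g$ gives the solution of $Au=b.$

In all we have made $O(\log n)$ calls to the solver, and done $\tO(N)$ further
work. The probability of failure tends to zero. We check the residual $Au-b,$
and start again if it is too large. The expected time is $\tO(N^\alpha),$ which
proves (a) and (b).

\subsection{Matrix multiplication}

Given $m\times m$ matrices $S_1$ and $S_2,$ we apply the dense construction to
\[
A=\begin{pmatrix}I&S_1&0\\0&I&S_2\\0&0&I\end{pmatrix},\qquad
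A^{-1}=\begin{pmatrix}I&-S_1&S_1S_2\\0&I&-S_2\\0&0&I\end{pmatrix}.
\]
We keep only the $6m\le\sqrt N$ ports that index the submatrix $A^{-1}$ of
$\cA^{-1}.$ By~\eqref{real}, one call to the solver returns the entries of
\[
-\frac{\beta^2}{\tau\theta}\big(A^{-1}+O(\theta M^2)\big).
\]
We divide by the entry that corresponds to $(A^{-1})_{11}=1.$ The entries of
$S_1S_2$ are polynomially bounded integers, and $\theta M^2$ is as small a power
of $1/m$ as we wish. Rounding therefore gives $S_1S_2$ exactly. This proves (c),
and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
The conductor and the wave number depend on $A,$ but not on $b.$ The argument
therefore also applies to direct solvers. Suppose that, after a precomputation
of any length, an instance can be solved for each new $g$ in time
$\tO(N^\alpha).$ Then, after a precomputation, a polynomially conditioned sparse
system can be solved for each new right hand side in time $\tO(n^{3\alpha/2}).$
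\end{remark}

\section{Conclusions}

We have shown that the inverse of any polynomially conditioned matrix can be
read from the response of a perfect conductor, whose size is about $n^{3/2}$ for
a sparse matrix and $m^2$ for a dense one
(Theorem~\ref{thm:real} and Lemmas~\ref{lem:unit} and~\ref{lem:wire}). A nearly
linear solver for the time harmonic Maxwell equations in general geometry would
therefore be a major advance in linear algebra (Theorem~\ref{thm:main}). The
spurious resonances removed by Debye sources and related representations belong
to the formulation. The resonances used here belong to the physical problem, and
the difficulty they cause is present for every formulation.

Several questions remain. Our conductors are polyhedral and have many handles,
and we have not shown that the same conclusions hold for smooth or simply
connected ones. We place sources and receivers inside the network, and have not
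treated the problem in which only plane waves and far fields are allowed.
Finally, the reduction needs $\kappa$ to be a large power of $N.$ It says
nothing about nontrapping bodies, or about a fixed shape as the frequency grows.
Nearly linear solvers may well exist in those settings. It would be useful to
know the smallest growth of $\kappa$ for which the problem is still hard.

\end{document}
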